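\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathbf{V}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\tg}[1]{\textsf{#1}}

\title{Bounded multiparty communication is undecidable\\ for regular languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the number-on-the-forehead game, an adversary distributes the positions of a word among $k$ players. Each player sees every letter except those on his own positions, and together they must decide membership in a fixed language. We ask which regular languages can be decided with a bounded number of communicated bits.

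Our main theorem is that this question is undecidable for every $k\ge3$. Over one fixed alphabet, no algorithm can even distinguish the languages having a simultaneous protocol of $2k$ bits from those requiring linear randomized communication. In contrast, it is decidable whether \emph{some} number of players achieves bounded communication. We prove this through an algebraic characterization, previously known for languages with a neutral letter.
\end{abstract}

\section{Introduction}

\paragraph{Context.} Many complexity questions become decidable when they are asked about regular languages. Typically, a resource bound turns out to be equivalent to a property of the syntactic monoid, which can be checked by inspection. Communication complexity provides good examples. In the two-party game where each position holds a letter or the empty word, Tesson and Th\'erien~\cite{TT05} proved that every regular language has constant, logarithmic or linear deterministic complexity, and that the syntactic monoid determines which.

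This paper is about the game with more players. We use the number-on-the-forehead model of Chandra, Furst and Lipton~\cite{CFL83}, with a worst-case partition of the positions, as in~\cite{RTT98,CKK07}. The most basic question is to recognize the languages of \emph{bounded} complexity, for which the number of bits exchanged does not grow with the input. It comes in two forms: the number of players may be prescribed, or it may be chosen according to the language.

\paragraph{State of the art.} For two players, Szegedy~\cite{Sze93} identified bounded complexity with recognition by programs over commutative monoids. The multiparty study of regular languages was started by Raymond, Tesson and Th\'erien~\cite{RTT98}. They proved that a finite group has bounded $k$-party complexity when it is nilpotent of class less than $k$, and linear complexity otherwise. They also proved that every monoid in the variety $\mathbf{DA}$ has bounded complexity for some $k$. Pudl\'ak~\cite{Pud03} obtained unbounded lower bounds for the detection of scattered subwords by four and five players.

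The closest work to ours is by Chattopadhyay, Krebs, Kouck\'y, Szegedy, Tesson and Th\'erien~\cite{CKK07}. Among the languages with a neutral letter, they characterized those having bounded complexity for some $k$ (Theorem~\ref{thm:ckk} below). They also showed that, without a neutral letter, three players can decide languages of arbitrary circuit complexity with bounded communication.

These results leave two questions about an arbitrary regular language. Can one decide whether a prescribed number $k\geq 3$ of players achieves bounded communication? Can one decide whether some number does?

\paragraph{Contribution.} We answer both questions.
\begin{enumerate}
\item For every $k\ge3$, bounded $k$-party complexity of regular languages is undecidable. So is every sublinear bound, deterministic or randomized. Hence there is no effective classification for three or more players.
\item A regular language has bounded complexity for some $k$ if and only if the local monoids of its stable semigroup satisfy the condition of~\cite{CKK07}. This is decidable.
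\end{enumerate}
The languages in the first result have no neutral letter, and the proof depends on this. It does not address the variant of the first question restricted to languages with a neutral letter.

The idea behind the first result is as follows. We start from the generalized inner product and replace two of its $k$ factors by the test that an edge of a bipartite graph is a distinguished one. If that edge lies on no cycle, the test is a sum modulo~$2$ of a function of each endpoint, and the players have an easy task. If it lies on a cycle, the discrepancy method of Babai, Nisan and Szegedy~\cite{BNS92} gives a linear lower bound. The graph describes the runs of a cellular automaton, which makes the alternative undecidable. Such a use of configuration graphs is classical for automatic structures~\cite{BG04}, and the alternative itself is the balance criterion for signed graphs~\cite{Har53}.

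The difficulty is that the upper bound must hold for \emph{every} partition, including those that scatter the description of one endpoint among several players. We encode edges so that any such scattering reveals the result of the test to one player. Redundant encodings are also used, for a different purpose, in~\cite{CKK07}.

\paragraph{Plan of the paper.} Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:main} states the results. The undecidability proof has two parts: the languages are built in Section~\ref{sec:construction} and their complexity is determined in Section~\ref{sec:bounds}. Section~\ref{sec:some} proves the algebraic characterization.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multiparty communication}

Let $L\subseteq A^*$. Fix a length and a partition of the positions into $k$ possibly empty sets, both known to all players. Player $j$ \emph{holds} the positions of the $j$-th set and sees the letters at all other positions. The players write bits on a common board, and the final content of the board must determine whether the word is in $L$. A protocol is \emph{simultaneous} when each player writes a single message, depending only on the letters he sees.

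We write $D_k(L,n)$ for the cost of the best deterministic protocol, maximized over all lengths up to $n$ and all partitions. We define $R_k(L,n)$ in the same way for protocols with public coins and error at most $1/3$. The language has \emph{bounded $k$-party complexity} if $D_k(L,n)=O(1)$. This property passes from $k$ to $k+1$: the last player stays silent, and player $k$ ignores the positions held by the last player. We write $\kappa(L)$ for the least $k\ge2$ having the property, or $\infty$ if there is none.

A letter is \emph{neutral} for $L$ if inserting or deleting it never affects membership.

\subsection{Monoids}

Two elements of a monoid are \emph{$\J$-equivalent} if each is a factor of the other. A finite monoid belongs to the variety $\mathbf{DO}$ when the idempotents of each $\J$-class form a rectangular band. This means that for $\J$-equivalent idempotents $f,g,g'$,
\begin{equation}\label{eq:do}
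gg' \text{ is an idempotent $\J$-equivalent to } g, \qquad\text{and}\qquad gfg'=gg'.
\end{equation}
We let $\V$ be the variety of those monoids in $\mathbf{DO}$ whose subgroups are all nilpotent. It is usually written $\mathbf{DO}\cap\overline{\mathbf{G}_{\mathrm{nil}}}$. We shall use two known theorems.

\begin{theorem}[\cite{CKK07}]\label{thm:ckk}
A language with a neutral letter has bounded $k$-party complexity for some $k$ if and only if it is regular and its syntactic monoid belongs to $\V$.
\end{theorem}

\begin{theorem}[\cite{The83}]\label{thm:nil}
Let $G$ be a finite nilpotent group of class at most $c$. There exists $m\ge1$ such that the product of a word over $G$ is determined by the numbers of occurrences, modulo $m$, of its scattered subwords of length at most $c$.
\end{theorem}

Finally, let $\eta$ be the syntactic morphism of a regular language over $A$. Its \emph{stability index} is the least $s\ge1$ with $\eta(A^s)=\eta(A^{2s})$, and $S=\eta(A^s)$ is its \emph{stable semigroup}. The \emph{local monoids} of $S$ are the monoids $eSe$, for $e\in S$ idempotent.

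\section{Main theorems}\label{sec:main}

\begin{theorem}\label{thm:main}
There exist alphabets $A$ and $C$, an undecidable set $\mathrm{Mort}\subseteq C^+$, and an algorithm which, given $k\ge3$ and $w\in C^+$, outputs an automaton for a language $L_{k,w}\subseteq A^*$ with the following properties.
\begin{enumerate}
\item If $w\notin\mathrm{Mort}$, then for every length and every partition, $L_{k,w}$ has a simultaneous $k$-party protocol of cost $2k$.
\item If $w\in\mathrm{Mort}$, then $R_k(L_{k,w},n)=\Omega(n)$.
\item In both cases, $L_{k,w}$ has bounded $(k+1)$-party complexity.
\end{enumerate}
\end{theorem}

Since $R_k\le D_k$, the first two properties give the following.

\begin{corollary}
Fix $k\ge3$ and a function $g\ge1$ with $g(n)=o(n)$. It is undecidable whether a given regular language $L\subseteq A^*$ satisfies $D_k(L,n)=O(g(n))$. The same holds for $R_k$. In particular, bounded $k$-party complexity is undecidable.
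\end{corollary}

The situation changes when the number of players is free.

\begin{theorem}\label{thm:some}
A regular language has bounded $k$-party complexity for some $k$ if and only if every local monoid of its stable semigroup belongs to $\V$. When this holds, a suitable $k$ can be computed.
\end{theorem}

\begin{corollary}
Given a regular language $L$, one can decide whether $\kappa(L)$ is finite and, if so, compute an upper bound on it. However, for every $k\ge3$ it is undecidable whether $\kappa(L)\le k$, even under the promise that $\kappa(L)\le k+1$.
\end{corollary}

\section{From cellular automata to regular languages}\label{sec:construction}

We first define the set $\mathrm{Mort}$. We then translate it into a property of graphs, and encode the edges of these graphs as words.

\subsection{Mortal words}

Let $C$ be an alphabet containing a blank $\square$, and let $\#\notin C$. A \emph{rule} is a map $\delta\colon(C\cup\{\#\})\times C\times(C\cup\{\#\})\to C$. It defines a length-preserving map $F$ on $C^+$: the $i$-th letter of $F(c_1\cdots c_\ell)$ is $\delta(c_{i-1},c_i,c_{i+1})$, where $c_0=c_{\ell+1}=\#$. We require $F(\square^\ell)=\square^\ell$ for all $\ell$. A word $w\in C^+$ is \emph{mortal} if $F^t(w\square^j)=\square^{|w|+j}$ for some $t\ge0$ and $j\ge1$.

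\begin{fact}
There is a rule whose set of mortal words is undecidable.
\end{fact}

\begin{proof}
Take a deterministic Turing machine with an undecidable halting problem and a single tape, infinite to the right. We may assume that it never leaves the tape on the left and that it erases the tape before halting. Let $C$ consist of the tape symbols, the pairs formed by a state and a tape symbol, and a new letter $\bot$.

The rule simulates one step of the machine, with two exceptions. A head in the halting state is replaced by $\square$. A head about to cross the right border is replaced by $\bot$, which never changes afterwards.

Let $w$ be an initial configuration. If the machine halts, then $w\square^j$ eventually becomes blank, provided that $j$ is large enough. Otherwise, for every $j$, each iterate of $w\square^j$ contains a head or $\bot$.
\end{proof}

We fix such a rule and let $\mathrm{Mort}$ be its set of mortal words. Until the end of Section~\ref{sec:bounds}, we also fix $k\ge3$ and a word $w=w_1\cdots w_h\in C^+$.

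\subsection{Graphs with a marked edge}

For $\ell>h$, we define a bipartite graph $\Gamma_\ell$. Its left vertices are a symbol $\sigma$ and the pairs $(u,p)$ with $u\in C^\ell$ and $p\in\{0,1\}$. Its right vertices are a symbol $\tau$ and a second copy of these pairs, written $[u,p]$. We call $p$ the \emph{parity}. There is an edge between
\begin{itemize}
\item $(u,p)$ and $[u,p]$, for all $u,p$;
\item $(F(u),1-p)$ and $[u,p]$, for all $u,p$;
\item $\sigma$ and $[w\square^{\ell-h},0]$;
\item $(\square^\ell,0)$ and $\tau$;
\item $\sigma$ and $\tau$.
\end{itemize}
The last edge is \emph{marked}. For an edge $(x,y)$, we let $\mu(x,y)=1$ if it is marked and $\mu(x,y)=0$ otherwise. A \emph{potential} on $\Gamma_\ell$ is a map $\pi$ from vertices to $\{0,1\}$ such that every edge satisfies
\[
\mu(x,y)\equiv\pi(x)+\pi(y)\pmod 2.
\]

\begin{lemma}\label{lem:graphs}
If $w$ is not mortal, then every $\Gamma_\ell$ has a potential. If $w$ is mortal, then the marked edge of some $\Gamma_\ell$ lies on a cycle.
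\end{lemma}

\begin{proof}
Assume that $w$ is not mortal. Let $\pi(\sigma)=1$ and $\pi(\tau)=0$. Give $(u,p)$ and $[u,p]$ the value $0$ if some iterate of $u$ is $\square^\ell$, and the value $1$ otherwise. As $\square^\ell$ is fixed by $F$, the words $u$ and $F(u)$ receive the same value. The word $w\square^{\ell-h}$ receives $1$ and $\square^\ell$ receives $0$. Thus the marked edge is the only edge whose endpoints have different values.

Assume now that $w$ is mortal. Choose $\ell>h$ such that the sequence $u_t=F^t(w\square^{\ell-h})$ is eventually $\square^\ell$. The walk
\[
\sigma,\ [u_0,0],\ (u_1,1),\ [u_1,1],\ (u_2,0),\ [u_2,0],\ \dots
\]
reaches $(\square^\ell,0)$, which is adjacent to $\tau$. Hence some simple path joins $\sigma$ to $\tau$ without using the marked edge. Adding that edge gives a cycle.
\end{proof}

\subsection{The languages}

We encode each vertex of $\Gamma_\ell$ as a word of length $\ell$. Every letter has a \emph{tag} and a \emph{content}. The tag of the $i$-th letter is \tg{first} if $i=1$, \tg{early} if $1<i\le h$, \tg{late} if $h<i<\ell$, and \tg{last} if $i=\ell$. Its content is as follows, where $u=c_1\cdots c_\ell$ and $c_0=c_{\ell+1}=\#$:
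\[
\begin{array}{l|cccc}
\text{vertex} & \sigma & (u,p) & \tau & [u,p]\\ \hline
\text{content of the $i$-th letter} & \sigma & (c_i,p) & \tau & (c_{i-1},c_i,c_{i+1},p)
\end{array}
\]
We call $c_i$ the \emph{center} of $(c_{i-1},c_i,c_{i+1},p)$. Let $X$ and $Y$ be the disjoint sets of all such letters for left and right vertices, respectively, and let $A=\{0,1\}\cup X\cup Y$. This alphabet depends on neither $k$ nor $w$. Note that \emph{any one} letter of a vertex tells whether that vertex is $\sigma$, or whether it is $\tau$.

A \emph{block} is a word
\[
b_1\cdots b_{k-2}\;x_1y_1\,x_2y_2\cdots x_\ell y_\ell ,
\]
where the $b_j$ are bits, $\ell>h$, and $x_1\cdots x_\ell$ and $y_1\cdots y_\ell$ encode the endpoints of an edge $(x,y)$ of $\Gamma_\ell$. Its \emph{weight} is the integer product $b_1\cdots b_{k-2}\,\mu(x,y)$, which is determined by its first $k$ letters. Let $W$ be the set of concatenations of blocks. A word of $W$ has a unique factorization into blocks, and we define
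\[
L_{k,w}=\{v\in W\mid\text{the sum of the weights of the blocks of $v$ is odd}\}.
\]

\begin{lemma}\label{lem:pairs}
For every $n$, the set $W\cap A^n$ is defined by a conjunction of conditions, each involving at most two positions. Moreover, $L_{k,w}$ is regular, and an automaton for it can be computed from $k$ and $w$.
\end{lemma}

\begin{proof}
We list the conditions. A requirement on a position beyond $n$ is understood to fail. The first group concerns the shape of the word.
\begin{itemize}
\item A nonempty word begins with $k-2$ bits and a \tg{first} letter of $X$. The same pattern follows each \tg{last} letter of $Y$ that does not end the word.
\item Each letter of $X$ is followed by a letter of $Y$ with the same tag. Each letter of $Y$ that is not \tg{last} is followed by a letter of $X$.
\item If position $q$ carries a \tg{first} letter of $X$, then position $q+2i$ is \tg{early} for $0<i<h$, and position $q+2h$ is \tg{late} or \tg{last}. If position $q$ carries a \tg{late} letter of $X$, then position $q+2$ is \tg{late} or \tg{last}.
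\end{itemize}
Reading from left to right, one sees that these conditions hold exactly when the word is a concatenation of factors $b_1\cdots b_{k-2}x_1y_1\cdots x_\ell y_\ell$ with $\ell>h$ and with correct tags.

The second group says that the $x_i$ and the $y_i$ of each factor encode vertices.
\begin{itemize}
\item If $x_i$ is not \tg{last}, then $x_i$ and $x_{i+1}$ both have content $\sigma$, or both have a parity and these parities agree.
\item If $y_i$ is not \tg{last}, then $y_i$ and $y_{i+1}$ both have content $\tau$, or have contents of the form $(a,b,c,p)$ and $(b,c,d,p)$.
\item If $y_i$ has content $(a,b,c,p)$, then $a=\#$ exactly when $y_i$ is \tg{first}, and $c=\#$ exactly when $y_i$ is \tg{last}.
\end{itemize}
The third group says that these vertices are adjacent.
\begin{itemize}
\item If $x_i,y_i$ have contents $(d,p)$ and $(a,b,c,p')$, then $d=b$ when $p=p'$, and $d=\delta(a,b,c)$ when $p\ne p'$.
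\item If $x_i,y_i$ have contents $(d,p)$ and $\tau$, then $(d,p)=(\square,0)$.
\item If $x_i,y_i$ have contents $\sigma$ and $(a,b,c,p')$, then $p'=0$. If in addition they are \tg{late} or \tg{last}, then $b=\square$.
\item If $x_1$ has content $\sigma$ and $1\le i\le h$, then $y_i$ has content $\tau$ or center $w_i$.
\end{itemize}
Every item is a conjunction of conditions on at most two positions, and these positions are at a distance bounded in terms of $k$ and $h$. A finite automaton can check all of them while adding up the weights modulo~$2$.
\end{proof}

\section{The complexity of the languages}\label{sec:bounds}

By Lemmas~\ref{lem:graphs} and~\ref{lem:pairs}, Theorem~\ref{thm:main} follows from the next two propositions.

\begin{proposition}\label{prop:upper}
The language $L_{k,w}$ has bounded $(k+1)$-party complexity. If every $\Gamma_\ell$ has a potential, then for every length and partition, $L_{k,w}$ has a simultaneous $k$-party protocol of cost $2k$.
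\end{proposition}

\begin{proposition}\label{prop:lower}
If the marked edge of some $\Gamma_\ell$ lies on a cycle, then $R_k(L_{k,w},n)=\Omega(n)$.
\end{proposition}

\subsection{From potentials to protocols}

We prove Proposition~\ref{prop:upper}, beginning with its second assertion. Fix a potential $\pi_\ell$ on each $\Gamma_\ell$, a length $n$ and a partition. Since $k\ge3$, any two positions are both seen by some player. We assign each condition of Lemma~\ref{lem:pairs} to a player who can check it. The first bit sent by a player says whether all his conditions hold. These $k$ bits determine whether the input belongs to $W$.

The second bit only matters for inputs in $W$. It relies on the following lemma.

\begin{lemma}\label{lem:shares}
For every position $q$, each player $j$ can compute a bit $\varepsilon_j(q)$ from the letters he sees, so that the following holds for all inputs in $W$. Modulo $2$, the sum $\sum_j\varepsilon_j(q)$ equals the weight of the block starting at $q$ if there is one, and $0$ otherwise.
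\end{lemma}

Given the lemma, player $j$ sends $\sum_q\varepsilon_j(q)$ modulo $2$. The sum of these $k$ bits is the parity of the total weight, as required.

\begin{proof}[Proof of Lemma~\ref{lem:shares}]
All bits are $0$ unless stated otherwise. We may assume that $q+k-1\le n$. Let $q_i=q+k-4+2i$. If a block starts at $q$, then its letters $x_i$ and $y_i$ are at positions $q_i$ and $q_i+1$. A block starts at $q$ if and only if $q_1$ carries a \tg{first} letter of $X$, and also if and only if $q_1+1$ carries a \tg{first} letter of $Y$. There are two cases, depending only on the partition.

\smallskip\noindent\emph{Case 1: some player holds none of the positions $q,\dots,q+k-1$.} The first such player sees whether a block starts at $q$. If so, he knows its weight and takes it as his bit.

\smallskip\noindent\emph{Case 2: these $k$ positions are held by $k$ distinct players.} Let $P$ hold $q_1$ and let $Q$ hold $q_1+1$. Each of them sees one of these two positions, so both know whether a block starts at $q$. Assume that one does, and that it encodes an edge $(x,y)$ of $\Gamma_\ell$. Both players see its $k-2$ bits, and hence know their product $b$.

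Let $t$ be the least index such that $q_t$ is not held by $P$ or $q_t+1$ is not held by $Q$, where positions beyond $n$ are held by nobody. Then $t\ge2$, and $t$ depends only on the partition. For every $i<t$, player $P$ sees position $q_i+1$ and player $Q$ sees position $q_i$. By looking for a \tg{last} tag at these positions, each of them determines whether $\ell<t$.
\begin{itemize}
\item Suppose that $\ell<t$. Then both know $\ell$, player $P$ sees all of $y$, and player $Q$ sees all of $x$. Their bits are $b\,\pi_\ell(y)$ and $b\,\pi_\ell(x)$, whose sum modulo $2$ is $b\,\mu(x,y)$.
\item Suppose that $\ell\ge t$ and that $P$ does not hold $q_t$. Then $P$ sees $x_t$ and $y_1$. These letters tell him whether $x=\sigma$ and $y=\tau$, and he takes the weight as his bit.
\item Suppose that $\ell\ge t$ and that $P$ holds $q_t$. Then $Q$ does not hold $q_t+1$. He sees $x_1$ and $y_t$, and he takes the weight as his bit.
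\end{itemize}
Both players know which of these situations occurs, so the bits have the required sum.
\end{proof}

With $k+1$ players, Case~1 applies at every position and no potential is needed. This proves the first assertion of Proposition~\ref{prop:upper}.

\begin{remark}
The potentials of Lemma~\ref{lem:graphs} are computable in linear space. Undecidability therefore does not come from the non-uniformity of the model.
\end{remark}

\subsection{From cycles to lower bounds}

We prove Proposition~\ref{prop:lower}. Fix a cycle of $\Gamma_\ell$ through the marked edge. Let $U$ and $U'$ be its sets of left and right vertices, and let $r=|U|=|U'|$. The cycle has $2r$ edges. For $\theta\in\{0,1\}$, define a $U\times U'$ matrix $N_\theta$ by
\[
N_\theta(x,y)=\frac{(-1)^{\theta\mu(x,y)}}{2r}\quad\text{if $(x,y)$ is an edge of the cycle,}
\]
with all other entries zero. We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm.

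\begin{fact}\label{fact:norm}
There exists $0<\rho<1$ such that $\|N_0\|\le1/r$ and $\|N_1\|\le\rho/r$.
\end{fact}

\begin{proof}
Let $\alpha,\beta$ be unit vectors. Summing over the edges of the cycle, and using that each vertex lies on two of them, we get
\[
2r\,\alpha^{\mathsf T}N_\theta\beta=\sum_{(x,y)}(-1)^{\theta\mu(x,y)}\alpha_x\beta_y\le\sum_{(x,y)}\frac{\alpha_x^2+\beta_y^2}{2}=2 .
\]
For $\theta=1$, equality would require $\alpha_x=(-1)^{\mu(x,y)}\beta_y$ on every edge. The sign changes exactly once around the cycle, so all coordinates would vanish. The inequality is therefore strict, and we conclude by compactness.
\end{proof}

Let $\nu=k-2$, and consider words of length $m(\nu+2\ell)$, cut into $m$ factors of length $\nu+2\ell$. In each factor, player $j\le\nu$ holds the position of $b_j$, player $k-1$ holds the positions of the $x_i$, and player $k$ holds those of the $y_i$. We describe an input by $z=(z_1,\dots,z_\nu)$ with $z_j\in\{0,1\}^m$, together with $\mathbf x\in U^m$ and $\mathbf y\in U'^{\,m}$.

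We choose $z$ uniformly, and we choose the pairs $(\mathbf x_t,\mathbf y_t)$ uniformly among the edges of the cycle, all independently. The resulting word is in $W$. It belongs to $L_{k,w}$ exactly when the following sign is $-1$:
\[
f(z,\mathbf x,\mathbf y)=(-1)^{\sum_{t=1}^m z_{1,t}\cdots z_{\nu,t}\,\mu(\mathbf x_t,\mathbf y_t)}.
\]
In a deterministic protocol, the inputs producing a given transcript form a \emph{cylinder intersection}. That is, their indicator function is a product
\[
\chi=\chi_1\cdots\chi_\nu\cdot a(z,\mathbf x)\cdot a'(z,\mathbf y)
\]
of $\{0,1\}$-valued functions, where $\chi_j$ does not depend on $z_j$.

\begin{lemma}\label{lem:disc}
Every cylinder intersection satisfies $|\E[f\chi]|^{2^\nu}\le\bigl(1-(1-\rho)2^{-\nu}\bigr)^m$.
\end{lemma}

Let us first deduce Proposition~\ref{prop:lower}. Consider a randomized protocol of cost $c$. After fixing its coins suitably, we get a deterministic protocol whose answer, written as a sign, has correlation at least $1/3$ with $f$. It has at most $2^c$ transcripts. Hence
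\[
\tfrac13\le2^c\bigl(1-(1-\rho)2^{-\nu}\bigr)^{m/2^\nu}.
\]
As $\rho$, $\nu$ and $\ell$ are fixed, we obtain $c=\Omega(m)$, which is linear in the length of the input.

\begin{proof}[Proof of Lemma~\ref{lem:disc}]
Let $z^0,z^1$ be independent copies of $z$. For $\omega\in\{0,1\}^\nu$, write $z^\omega=(z_1^{\omega_1},\dots,z_\nu^{\omega_\nu})$. We use the standard inequality obtained by $\nu$ applications of Cauchy--Schwarz~\cite{BNS92,Raz00}. For every real function $g$ of $z$, and all $\{0,1\}$-valued functions $\chi_j$ not depending on $z_j$,
\[
\Bigl|\E_z\,g(z)\prod_{j}\chi_j(z)\Bigr|^{2^\nu}\le\E_{z^0,z^1}\prod_\omega g(z^\omega).
\]
We apply it to $g=faa'$ for each fixed $(\mathbf x,\mathbf y)$. Jensen's inequality then gives
\begin{equation}\label{eq:cs}
|\E[f\chi]|^{2^\nu}\le\E_{z^0,z^1}\ \E_{\mathbf x,\mathbf y}\ \alpha(\mathbf x)\,\beta(\mathbf y)\prod_\omega f(z^\omega,\mathbf x,\mathbf y),
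\end{equation}
where $\alpha(\mathbf x)=\prod_\omega a(z^\omega,\mathbf x)$ and $\beta(\mathbf y)=\prod_\omega a'(z^\omega,\mathbf y)$.

Fix $z^0$ and $z^1$, and let $\theta_t=\prod_j(z^0_{j,t}\oplus z^1_{j,t})$. Modulo $2$, we have $\sum_\omega\prod_j z^{\omega_j}_{j,t}\equiv\theta_t$. Therefore
\[
\prod_\omega f(z^\omega,\mathbf x,\mathbf y)=(-1)^{\sum_t\theta_t\mu(\mathbf x_t,\mathbf y_t)},
\]
and the inner expectation in~\eqref{eq:cs} equals $\alpha^{\mathsf T}(N_{\theta_1}\otimes\cdots\otimes N_{\theta_m})\beta$. The vectors $\alpha$ and $\beta$ have $r^m$ entries in $\{0,1\}$, so their norms are at most $r^{m/2}$. By Fact~\ref{fact:norm}, the inner expectation is at most $\rho^{\theta_1+\cdots+\theta_m}$.

Finally, the $\theta_t$ are independent, and each equals $1$ with probability $2^{-\nu}$. Averaging over $z^0$ and $z^1$ gives the stated bound.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

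\section{Choosing the number of players}\label{sec:some}

We turn to Theorem~\ref{thm:some}. Fix a regular language $L\subseteq A^*$, with syntactic morphism $\eta$, stability index $s$ and stable semigroup $S$. Both implications cut words into consecutive factors of length $s$ and read these as elements of $S$. The stable semigroup goes back to~\cite{BCST92}; this way of reading a word is the one used in~\cite[Section~7]{PRW19}.

\subsection{From protocols to local monoids}

Assume that $L$ has bounded $k$-party complexity, and let $N=eSe$ be a local monoid of $S$. We show that $k$ players can multiply a nonempty sequence of elements of $N$ with bounded communication.

Replace each element by a fixed word of length $s$ which represents it, and let the holder of the element hold all of these $s$ positions. Call the resulting word $v$. Since $\eta$ is the syntactic morphism, $\eta(v)$ is determined by the membership in $L$ of the words $uvu'$, where $(u,u')$ ranges over a fixed finite set. The players run a protocol for $L$ on each of these words.

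For every $t\in N$, the language of words over $N$ with product $t$ thus has bounded $k$-party complexity. It has the neutral letter $e$, so its syntactic monoid belongs to $\V$ by Theorem~\ref{thm:ckk}. As $N$ embeds in the direct product of these syntactic monoids, we get $N\in\V$.

\subsection{From local monoids to protocols}

For the converse, it is convenient to use finite categories. We compose arrows from left to right. The \emph{local monoids} of a category are its monoids of loops, one for each object. A \emph{path} is a sequence of composable arrows, and its \emph{value} is their product.

\begin{proposition}\label{prop:cat}
Let $\Cat$ be a finite category whose local monoids belong to $\V$, and let $d\ge1$. One can compute $k$ with the following property. Let $H_1,\dots,H_n$ be sets of at most $d$ players among $k$, known to all. Let $a_1,\dots,a_n$ be a path in $\Cat$ such that every player outside $H_i$ knows $a_i$. Then the players can compute the value of this path with a number of bits independent of $n$.
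\end{proposition}

We first explain why this suffices, using the insertion of idempotents familiar from the delay theorem~\cite{Til87}. Let $\Cat$ be the category whose objects are the idempotents of $S$, and whose arrows from $e$ to $f$ are the triples $(e,x,f)$ with $x\in eSf$. Its local monoids are those of $S$.

Let $K=s(|S|+1)$. Cut the input into factors $v_1,\dots,v_m$ of length $K$, followed by a shorter remainder. We may assume that $m\ge2$. Among the prefixes of $v_i$ of lengths $s,2s,\dots,K$, two have the same image under $\eta$. Hence there are a factorization $v_i=v_i'v_i''$, with $|v_i'|$ a positive multiple of $s$, and an idempotent $e_i\in S$ such that $\eta(v_i')e_i=\eta(v_i')$. We choose them as a function of $v_i$. Then
\[
\eta(v_1\cdots v_m)=\eta(v_1')\cdot\prod_{i=1}^{m-1}e_i\,\eta(v_i''v_{i+1}')\,e_{i+1}\cdot\eta(v_m'').
\]
The factors of the middle product form a path in $\Cat$. Its $i$-th arrow depends only on $v_i$ and $v_{i+1}$, whose positions are held by at most $2K$ players. Proposition~\ref{prop:cat}, with $d=2K$, evaluates this path. The letters of $v_1$, of $v_m$ and of the remainder are simply written on the board. This decides membership in $L$ with bounded communication.

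It remains to prove Proposition~\ref{prop:cat}. We need an algebraic lemma, in the spirit of the locality results of Jones and Trotter~\cite{JT95}. An arrow $x$ is a \emph{factor} of an arrow $y$ if $y=pxq$ for some arrows $p,q$. Two arrows are \emph{equivalent} if each is a factor of the other. For two loops at the same object, this is $\J$-equivalence in the local monoid.

\begin{lemma}\label{lem:cat}
Let $e$ be an idempotent loop of $\Cat$ at an object $o$.
\begin{enumerate}
\item The product of two composable factors of $e$ is a factor of $e$.
\item There is a map $\varphi$ from the factors of $e$ to a nilpotent subgroup of the local monoid at $o$, such that $\varphi(xy)=\varphi(x)\varphi(y)$ for composable factors $x,y$.
\item This map can be chosen with the following property. Let $e'$ be an idempotent loop equivalent to $e$, at an object $o'$. For every factor $z\colon o\to o'$ of $e$, the arrow $eze'$ is determined by $e$, $e'$ and $\varphi(z)$.
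\end{enumerate}
\end{lemma}

We postpone the proof of the lemma and describe the protocol. Its two basic operations, a majority vote and the counting of subwords, follow the protocols of~\cite{RTT98}.

\begin{proof}[Proof of Proposition~\ref{prop:cat}]
Let $c\ge2$ bound the nilpotency class of every subgroup of a local monoid. The protocol maintains a set of \emph{active} players, initially all of them, who know every position located so far. The following operations apply to an interval whose endpoints the active players know, provided that there are more than $cd$ of them.

\smallskip\noindent\emph{Searching for the first occurrence of an arrow $b$.} Each active player $j$ looks for the first index $i$ in the interval with $j\notin H_i$ and $a_i=b$. He announces the set $H_i$, or the absence of such an index. If $b$ does not occur, all announce its absence. If it first occurs at $i$, then all active players outside $H_i$ announce $H_i$, and they form a strict majority. They all know $i$, and the players of $H_i$ become inactive. Searching for the last occurrence is symmetric.

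\smallskip\noindent\emph{Multiplying in a group.} Suppose that the arrows in the interval are mapped, by a publicly known map, to a nilpotent group of class at most $c$. Assign each set of at most $c$ indices to the first active player who lies in none of the corresponding sets $H_i$. Each player announces the subword counts of Theorem~\ref{thm:nil} for the sets assigned to him. The sums of these counts determine the product in the group.

\smallskip\noindent\emph{Evaluating an interval.} We now evaluate an interval whose arrows belong to a known set $B=\{b_1,\dots,b_t\}$, by induction on $t$. If $t=0$, the interval is empty. Otherwise, let $\gamma$ be the word $b_1\cdots b_t$, and let $r$ exceed the number of arrows of $\Cat$.

By successive searches, the players look for the leftmost occurrence of $\gamma^{2r}$ as a scattered subword. A stretch skipped while searching for $b_i$ has its arrows in $B\setminus\{b_i\}$, and they evaluate it by induction. If a search fails, the rest of the interval is evaluated in the same way, and they are done.

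If all searches succeed, they also locate the rightmost occurrence of $\gamma^r$ and evaluate the stretches it skips. This occurrence lies to the right of the first $r$ copies of $\gamma$ found before.

Consider the $r$ prefixes of the interval which end with these first $r$ copies. Their values are known, and two of them have the same value $x$. The path between the ends of these two prefixes contains every arrow of $B$, and its value $y$ is a known loop with $xy=x$. Let $e$ be the idempotent power of $y$, so that $xe=x$. Symmetrically, the players obtain a suffix of value $x'$ and an idempotent loop $e'$ with $e'x'=x'$.

Both $e$ and $e'$ are products of arrows of $B$, and both have every arrow of $B$ as a factor. By Lemma~\ref{lem:cat}(1), they are equivalent. Moreover, the value $z$ of the path between the chosen prefix and suffix is a factor of $e$ (it is an identity arrow if that path is empty). The value of the interval is
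\[
xzx'=x\,(eze')\,x'.
\]
By Lemma~\ref{lem:cat}(2), one multiplication in a group yields $\varphi(z)$. By Lemma~\ref{lem:cat}(3), this determines $eze'$.

\smallskip
The total number of operations is at most a computable constant $T$, which depends only on $\Cat$. Each operation makes at most $d$ players inactive and has a cost independent of $n$. Hence any $k>(T+c)d$ is suitable.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cat}}

We shall repeatedly use the following observation. If $e=uv$, then $veu$ is an idempotent loop equivalent to $e$. Indeed, $(veu)^2=veu$ and $u(veu)v=e$.

For the first item, let $x,y$ be composable factors of $e$, say $e=pxq=p'yq'$. By the observation, $g=qepx$ and $g'=yq'ep'$ are idempotent loops equivalent to $e$. They are loops at the same object, so~\eqref{eq:do} shows that $gg'$ is equivalent to $e$. Since $xy$ is a factor of $gg'$, it is a factor of $e$.

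For the second item, let $a$ be an object which is an endpoint of a factor of $e$. We can write $e=p_aq_a$ with $p_a\colon o\to a$ and $q_a\colon a\to o$. Multiplying by $e$, we may assume that $ep_a=p_a$ and $q_ae=q_a$. We take $p_o=q_o=e$. The loop $f_a=q_ap_a$ is idempotent and equivalent to $e$.

For a factor $x\colon a\to b$ of $e$, define
\[
\varphi(x)=p_a\,x\,q_b .
\]
Let $N$ be the local monoid at $o$. The loop $\varphi(x)$ belongs to $eNe$, and it is a factor of $e$ by the first item. As $eNe$ is finite, $\varphi(x)$ is a unit of $eNe$. The group of these units is nilpotent, since $N\in\V$.

Let $x\colon a\to b$ and $y\colon b\to b'$ be factors of $e$, and put
\[
u=p_ax,\qquad \bar u=q_b\,\varphi(x)^{-1},\qquad v=yq_{b'},\qquad \bar v=\varphi(y)^{-1}p_b .
\]
Then $u\bar u=\bar vv=e$. By the observation, $g=\bar ueu$ and $g'=ve\bar v$ are idempotent loops at $b$, both equivalent to $e$. They satisfy $ug=u$ and $g'v=v$. Applying~\eqref{eq:do} in the local monoid at $b$, we obtain
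\[
\varphi(x)\varphi(y)=uf_bv=u\,gf_bg'\,v=u\,gg'\,v=uv=\varphi(xy).
\]

For the third item, \eqref{eq:do} gives $e'f_{o'}e'=e'$. Therefore
\[
eze'=(p_o\,ze'\,q_{o'})\,p_{o'}e'=\varphi(z)\,\varphi(e')\,p_{o'}e' .
\]
This proves Lemma~\ref{lem:cat}, and with it Theorem~\ref{thm:some}. \qed

\section{Conclusion}

For regular languages, the existence of a team that achieves bounded communication is a decidable algebraic property, while the size of the smallest team is not computable. The obstruction is present for every $k\ge3$, and it applies to every sublinear bound on communication.

Our reduction uses an alphabet that is fixed but large, because any two letters must be seen together by some player. We do not know whether Theorem~\ref{thm:main} holds over a binary alphabet. The reduction also uses modular counting, so it does not decide the status of the same question for star-free languages.

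\end{document}
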